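\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Spectral bands and square-free determinants]
{On spectral bands and square-free Floquet determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filonov and Kachkovskiy proved two theorems on Schr\"odinger operators on $\Z^d$ with a lattice of periods $\Gamma$. Unless $\Gamma$ is divisible, the band edges are attained on sets of dimension at most $d-2$. Unless $\Gamma$ is even, small potentials open no gaps. We give short proofs of both theorems, based on the absence of repeated factors in the Floquet determinant. For $d\ge3$, the method also covers some divisible lattices.
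\end{abstract}
\maketitle

\section{Definitions and results}

\subsection{Lattices of periods}
Let $d\ge2$, let $\Gamma\subset\Z^d$ be a lattice of finite index $N$, and let $V\colon\Z^d\to\R$ be $\Gamma$-periodic. We study the operator $H=\Delta+V$ on $\ell^2(\Z^d)$,
$$
(H\psi)(n)=\sum_{k=1}^d\bigl(\psi(n+e_k)+\psi(n-e_k)\bigr)+V(n)\psi(n),
$$
where $e_1,\ldots,e_d$ is the standard basis. The {\it dual lattice}
$$
\Gamma'=\{b\in\R^d\colon \langle b,a\rangle\in\Z\ \text{ for all }a\in\Gamma\}
$$
contains $\Z^d$, and the group $\Lambda'=\Gamma'/\Z^d$ has $N$ elements.

The elements of $\{-1,1\}^d$ will be called {\it sign vectors}. Two of them are {\it adjacent} if they differ in exactly one coordinate. For a sign vector $\ep$, the set $\{t\in\R\colon t\ep\in\Gamma'\}$ is a discrete group containing $\Z$, so it equals $p(\ep)^{-1}\Z$ for some integer $p(\ep)\ge1$. Equivalently,
\begin{equation}\label{eq_p}
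p(\ep)=\#\{b\in\Lambda'\colon \ep_1b_1\equiv\ldots\equiv\ep_db_d \pmod 1\}.
\end{equation}
In this notation, the two definitions of \cite{FK} read as follows.
\begin{itemize}
\item $\Gamma$ is {\it even} if $(1/2,\ldots,1/2)\in\Gamma'$. This vector is congruent to every $\ep/2$ modulo $\Z^d$. Hence all $p(\ep)$ are odd when $\Gamma$ is not even.
\item $\Gamma$ is {\it divisible} if $p(\ep)\ge2$ or $p(\ep')\ge2$ for every pair of adjacent sign vectors $\ep,\ep'$.
\end{itemize}

\subsection{Bloch waves}
For $\theta\in\R^d$, the plane waves $n\mapsto e^{2\pi i\langle\theta+b,n\rangle}$, $b\in\Lambda'$, form a basis of the space of functions with quasimomentum $\theta$. In this basis $H$ acts by the Hermitian matrix
\begin{equation}\label{eq_h}
h(\theta)_{bc}=F(\theta+b)\,\delta_{bc}+\hat V(b-c),\qquad b,c\in\Lambda',
\end{equation}
where
$$
F(\theta)=\sum_{k=1}^d2\cos2\pi\theta_k,\qquad
V(n)=\sum_{b\in\Lambda'}\hat V(b)e^{2\pi i\langle b,n\rangle}.
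$$
Its eigenvalues $E_1(\theta)\le\ldots\le E_N(\theta)$ are the {\it band functions}. They are $\Gamma'$-periodic, because a shift of $\theta$ by a vector of $\Gamma'$ only permutes the basis. By the min-max principle they are Lipschitz, and they differ from the band functions of $\Delta$ by at most $\|V\|_\infty$. The range $[E_j^-,E_j^+]$ of $E_j$ is the $j$th {\it band}, and the Floquet--Bloch theorem (see, for example, \cite{Ku}) states that
$$
\sigma(H)=\bigcup_{j=1}^N[E_j^-,E_j^+].
$$

\subsection{Main results}
We are concerned with two questions.
\begin{enumerate}
\item Can an arbitrarily small $\Gamma$-periodic potential open a gap in the spectrum?
\item How large is the set on which a band function attains its maximum or minimum?
\end{enumerate}
For rectangular lattices with an odd period, Han and Jitomirskaya \cite{HJ} answered (1) in the negative, after two-dimensional results of Kr\"uger \cite{Kr} and of Embree and Fillman \cite{EF}. As for (2), the set is finite for continuous operators in the plane \cite{FK18}. Liu \cite{Liu} showed that it has dimension at most $d-2$ for discrete operators and rectangular lattices with coprime periods. General lattices were treated by Filonov and Kachkovskiy \cite{FK}, whose two main theorems we reprove.

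\begin{theorem}[\cite{FK}]\label{th_edges}
If $\Gamma$ is not divisible, then for every $\Gamma$-periodic $V$ and every $j$ both level sets $\{\theta\in\R^d/\Gamma'\colon E_j(\theta)=E_j^\pm\}$ have dimension at most $d-2$.
\end{theorem}

\begin{remark}\label{rem_dim}
These sets, lifted to $\R^d/\Z^d$, are semialgebraic in the variables $\cos2\pi\theta_k$, $\sin2\pi\theta_k$. They are therefore finite unions of connected smooth submanifolds \cite[Section 2.9]{BCR}. Thus the theorem says exactly that they contain no {\it hypersurface}, by which we mean a non-empty smooth submanifold of dimension $d-1$.
\end{remark}

\begin{theorem}[\cite{FK}]\label{th_gaps}
If $\Gamma$ is not even, then there is $\delta=\delta(\Gamma)>0$ such that $\sigma(H)$ is an interval whenever $V$ is $\Gamma$-periodic and $\|V\|_\infty<\delta$.
\end{theorem}

Both proofs rest on one principle: if $P=\det(h(\theta)-E)$ has no repeated factors, then $P$ and $\nabla P$ cannot vanish together on a hypersurface. For Theorem \ref{th_edges}, we exclude repeated factors by a count of degrees (Lemma \ref{lem_degree}). This replaces the analytic part of \cite[Section 3]{FK}: the separation of eigenvalues at large complex quasimomenta, the exceptional sets, the localization of roots, and the argument principle. For Theorem \ref{th_gaps}, we exclude them by examining one quadratic polynomial (Lemma \ref{lem_free}). This replaces the study in \cite[Section 2]{FK} of the connectedness of the Fermi surface and of the symmetries of its slices. The case $d=2$, $E=0$ is settled by a parity count, as it is in \cite{FK}.

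Several ingredients come from earlier work. Discriminants were applied to band edges in \cite{FK18,FK}. The vanishing of $\nabla P$ at a band edge is \cite[Theorem 2.5]{Liu} for the lattices considered there. The closest precursor of Section 3 is Liu's work on irreducibility \cite{Liu}, which uses the extreme homogeneous parts of $P$ in two adjacent directions; see also \cite{FLM,FLG}. Liu notes that the application to band edges needs less than irreducibility. Faust, Liu and Luo \cite{FLL} use square-freeness explicitly, for $d=2$ and coprime periods, and take it from Liu's theorem. Our point is that square-freeness has a direct proof of a few lines, valid for all non-divisible lattices, and that the same property answers question (1). None of the results mentioned in this paragraph is assumed below.

Divisible lattices in dimensions $d\ge3$ were left open in \cite{FK}, apart from the even ones, for which there are counterexamples. With a little more work, the method gives the following.

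\begin{theorem}\label{th_more}
Let $d\ge3$. The conclusion of Theorem \ref{th_edges} holds if $\Gamma$ is not even and is not contained in $q\Z^d$ for any integer $q\ge2$.
\end{theorem}

This supplement is proved in the last subsection and is not needed for Theorems \ref{th_edges} and \ref{th_gaps}.

\section{Square-free determinants and the proof of Theorem \ref{th_gaps}}

Put $z_k=e^{2\pi i\theta_k}$, and identify trigonometric polynomials in $\theta$ with elements of the ring $\mathcal R=\C[z_1^{\pm1},\ldots,z_d^{\pm1}]$. This ring has unique factorization, and its units are the {\it monomials} $cz^n$, where $c\ne0$ and $n\in\Z^d$. Two elements are {\it associates} if their ratio is a monomial. An element $f$ is {\it square-free} if $Q^2$ divides $f$ only when $Q$ is a monomial.

For a fixed $E\in\R$, let
\begin{equation}\label{eq_P}
P(\theta)=\det(h(\theta)-E)=\prod_{j=1}^N(E_j(\theta)-E).
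\end{equation}
By \eqref{eq_h}, the off-diagonal entries of $h(\theta)-E$ are constants, and the diagonal entries are
\begin{equation}\label{eq_diag}
\sum_{k=1}^d\bigl(e^{2\pi ib_k}z_k+e^{-2\pi ib_k}z_k^{-1}\bigr)+\hat V(0)-E,\qquad b\in\Lambda'.
\end{equation}
Hence $P\in\mathcal R$, and for each $k$ there are numbers $c_k^\pm\ne0$ such that
\begin{equation}\label{eq_ends}
P=c_k^+z_k^N+c_k^-z_k^{-N}+(\text{terms }cz^n\text{ with }|n_k|<N).
\end{equation}

\subsection{Repeated factors}

\begin{prop}\label{prop_main}
If $P$ is square-free, then the set $\{\theta\in\R^d\colon P(\theta)=0,\ \nabla P(\theta)=0\}$ contains no hypersurface.
\end{prop}

\begin{proof}
Consider $g=z_1^NP$ as a polynomial in $z_1$ over $\mathcal A=\C[z_2^{\pm1},\ldots,z_d^{\pm1}]$. By \eqref{eq_ends}, its leading and constant coefficients are non-zero numbers. Let $D\in\mathcal A$ be its discriminant. If $D=0$, then $g$ has a repeated factor of positive degree over the field of fractions of $\mathcal A$, and hence over $\mathcal A$ by Gauss's lemma. This factor is not a monomial, since $g$ has a non-zero constant coefficient. As $P$ is square-free, we conclude that $D\ne0$.

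Suppose that $P$ and $\nabla P$ vanish on a hypersurface $M$. At each point of $M$, the number $z_1$ is a multiple root of $g$, so $D(\theta_2,\ldots,\theta_d)=0$. Since $g$ has finitely many roots for any fixed $\theta_2,\ldots,\theta_d$, the hypersurface $M$ contains no segment parallel to $e_1$. So the constant vector field $e_1$ is not tangent to $M$ at some point. Near that point $M$ is a graph over an open set in the variables $\theta_2,\ldots,\theta_d$. The non-zero trigonometric polynomial $D$ vanishes on this open set, which is impossible.
\end{proof}

\begin{lemma}\label{lem_free}
Let $V=0$ and $(d,E)\ne(2,0)$. If $\Gamma$ is not even, then $P$ is square-free.
\end{lemma}

\begin{proof}
Here $P(\theta)=\prod_{b\in\Lambda'}(F(\theta+b)-E)$. We first check the known fact that $F-E$ is irreducible. Write
$$
z_1(F-E)=z_1^2+Gz_1+1,\qquad G=\sum_{k=2}^d(z_k+z_k^{-1})-E.
$$
The highest and lowest coefficients of any factor of this quadratic divide $1$, so they are monomials. Up to units, a non-trivial factorization must therefore be $(z_1+\mu)(z_1+\mu^{-1})$ with a monomial $\mu\in\mathcal A$. This is impossible, since $G$ has at least three terms and cannot equal $\mu+\mu^{-1}$.

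Shifts of $\theta$ are automorphisms of $\mathcal R$, so all the factors $F(\theta+b)-E$ are irreducible. Suppose that those with indices $b$ and $c$ are associates. They have the same set of exponents, so their ratio is a constant $\lambda$. The coefficients of $z_k$ and $z_k^{-1}$ give
$$
e^{2\pi i(b_k-c_k)}=\lambda=e^{-2\pi i(b_k-c_k)},\qquad k=1,\ldots,d.
$$
Thus $\lambda=\pm1$, and $b-c$ equals $0$ or $(1/2,\ldots,1/2)$ in $\Lambda'$. Since $\Gamma$ is not even, $b=c$.
\end{proof}

\subsection{Proof of Theorem \ref{th_gaps}}
It is enough to prove that, for $V=0$,
\begin{equation}\label{eq_overlap}
E_{j+1}^-<E_j^+,\qquad 1\le j<N.
\end{equation}
Indeed, a potential moves each band edge by at most $\|V\|_\infty$, so consecutive bands still overlap when $\|V\|_\infty$ is small enough.

Let $V=0$, suppose that $E_j^+\le E_{j+1}^-$, and take $E=E_j^+$. We have $|E|<2d$, because $E_j(\theta)\le E\le E_{j+1}(\theta)$ for every $\theta$, and for almost every $\theta$ all the eigenvalues $F(\theta+b)$ lie in $(-2d,2d)$. None of the factors in \eqref{eq_P} changes sign on $\R^d$. Hence $P$ does not change sign, and $\nabla P$ vanishes at every real zero of $P$.

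The zeros of $P$ include the Fermi surface $\{F=E\}$. This set contains a hypersurface, since $\nabla F\ne0$ at a point $(t,\ldots,t)$ with $2d\cos2\pi t=E$. If $(d,E)\ne(2,0)$, this contradicts Lemma \ref{lem_free} and Proposition \ref{prop_main}.

If $d=2$ and $E=0$, put $\theta_1+\theta_2=1/2+t$ and $\theta_1-\theta_2=s$. Then
$$
P=\prod_{b\in\Lambda'}\bigl(-4\sin\pi(t+b_1+b_2)\cos\pi(s+b_1-b_2)\bigr).
$$
Fix $s$ so that no cosine vanishes. By \eqref{eq_p}, the zero of $P$ at $t=0$ has order $p(\ep)$ with $\ep=(1,-1)$. This number is odd, so $P$ changes sign, again a contradiction. This proves \eqref{eq_overlap}.\qed

\section{Leading parts and the proof of Theorem \ref{th_edges}}

The potential is now arbitrary. For $w\in\Z^d$, assign to $z^n$ the degree $\langle w,n\rangle$. For a non-zero $f\in\mathcal R$, let $\deg_wf$ be the largest degree of a term of $f$, and let the {\it leading part} $f_w$ be the sum of the terms of that degree. Since $\mathcal R$ has no zero divisors,
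$$
(fg)_w=f_wg_w,\qquad \deg_w(fg)=\deg_wf+\deg_wg.
$$

Let $\ep$ be a sign vector. The diagonal entries \eqref{eq_diag} have $\ep$-degree $1$, and the other entries of $h(\theta)-E$ are constants. Therefore $\deg_\ep P=N$, and only the product of the diagonal entries contributes to the leading part:
\begin{equation}\label{eq_lead}
P_\ep=\prod_{b\in\Lambda'}\ell_b,\qquad
\ell_b=\sum_{k=1}^de^{2\pi i\ep_kb_k}z_k^{\ep_k}.
\end{equation}
Each $\ell_b$ is a linear form in $z_1^{\ep_1},\ldots,z_d^{\ep_d}$ with $d\ge2$ non-zero coefficients, so it is irreducible in $\mathcal R$. Two forms $\ell_b$, $\ell_c$ are associates exactly when they are proportional, that is, when $\ep_k(b_k-c_k)$ modulo $1$ does not depend on $k$. In view of \eqref{eq_p},
\begin{equation}\label{eq_mult}
\text{every irreducible factor of $P_\ep$ has multiplicity $p(\ep)$.}
\end{equation}

\begin{lemma}\label{lem_degree}
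Let $Q\in\mathcal R$ divide $P$.
\begin{enumerate}
\item For every sign vector $\ep$ and every $k$, the leading part $Q_{\ep_ke_k}$ is a single term of $Q_\ep$.
\item If $Q_\ep$ and $Q_{\ep'}$ are monomials for two adjacent sign vectors $\ep,\ep'$, then $Q$ is a monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $P=QS$ and $u=\ep_ke_k$. By \eqref{eq_ends}, $Q_uS_u=P_u=cz^{Nu}$. Hence $Q_u$ and $S_u$ are monomials, that is, single terms of $Q$ and $S$. In particular,
$$
\deg_\ep Q_u\le\deg_\ep Q,\qquad \deg_\ep S_u\le\deg_\ep S.
$$
The left-hand sides add up to $\deg_\ep z^{Nu}=N$, and the right-hand sides add up to $\deg_\ep P=N$. So both are equalities, and $Q_u$ is a term of $Q_\ep$.

(2) Let $\ep$ and $\ep'$ differ in the $k$th coordinate, and pick $l\ne k$. A monomial has only one term, so (1) gives
$$
Q_{\ep_ke_k}=Q_\ep=Q_{\ep_le_l}=Q_{\ep'}=Q_{-\ep_ke_k}.
$$
Thus the highest and the lowest powers of $z_k$ in $Q$ coincide. It follows that $Q=Q_{\ep_ke_k}$, which is a monomial.
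\end{proof}

\subsection{Proof of Theorem \ref{th_edges}}
Let $E=E_j^\pm$. Since $\Gamma$ is not divisible, there are adjacent sign vectors with $p(\ep)=p(\ep')=1$. By \eqref{eq_mult}, $P_\ep$ and $P_{\ep'}$ are square-free. Suppose that $Q^2$ divides $P$. Then $Q_\ep^2$ divides $P_\ep$ and $Q_{\ep'}^2$ divides $P_{\ep'}$, so $Q_\ep$ and $Q_{\ep'}$ are monomials. By Lemma \ref{lem_degree}, so is $Q$. Hence $P$ is square-free.

Let $E_j(\theta^0)=E$, so that $P(\theta^0)=0$. If a second factor in \eqref{eq_P} vanishes at $\theta^0$, then $P(\theta)=O(|\theta-\theta^0|^2)$, because the band functions are Lipschitz. Otherwise $P$ does not change sign near $\theta^0$, because $E_j-E$ does not. In both cases $\nabla P(\theta^0)=0$. By Proposition \ref{prop_main}, the level set contains no hypersurface, and the theorem follows by Remark \ref{rem_dim}.\qed

\subsection{Divisible lattices: proof of Theorem \ref{th_more}}
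By the preceding paragraph, it is enough to show that $P$ is square-free.

First, the numbers $p(\ep)$ have no common prime divisor $q$. Such a $q$ would be odd, since $\Gamma$ is not even, and $\Gamma'$ would contain every $\ep/q$. It would then contain the differences $2e_k/q$ and, as $e_k\in\Gamma'$, all the vectors $e_k/q$. This would mean that $\Gamma\subset q\Z^d$.

Write $P=Q^2S$ with $S$ square-free; this determines $Q$ up to a monomial factor. Fix a sign vector $\ep$. By \eqref{eq_lead}, $Q_\ep$ is a monomial $cz^n$ times a product of $m(\ep)\le N/2$ of the forms $\ell_b$. The shifts of $\theta$ by elements of $\Lambda'$ preserve $P$, so they take $Q$ and $Q_\ep$ to associates of themselves. They also permute the forms $\ell_b$ transitively. Therefore the $N/p(\ep)$ distinct irreducible factors of $P_\ep$ all have the same multiplicity in $Q_\ep$, and
\begin{equation}\label{eq_div}
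N\ \text{ divides }\ m(\ep)\,p(\ep).
\end{equation}

By Lemma \ref{lem_degree}(1), $Q_{\ep_ke_k}$ is the term of $Q_\ep$ with the highest power of $z_k^{\ep_k}$, so its exponent is $n+m(\ep)\ep_ke_k$. For $k\ne l$, the exponents of $Q_{\ep_ke_k}$ and $Q_{\ep_le_l}$ thus differ by $m(\ep)(\ep_ke_k-\ep_le_l)$. Hence $m(\ep)$ is determined by any two coordinates of $\ep$. For $d\ge3$, adjacent sign vectors share two coordinates, so $m(\ep)=m$ does not depend on $\ep$. (This step is an instance of the classical argument for the indecomposability of polytopes with triangular faces \cite{Sh}; compare \cite{FLG}.)

Since the numbers $p(\ep)$ have greatest common divisor $1$, \eqref{eq_div} shows that $N$ divides $m$. As $0\le m\le N/2$, we get $m=0$. So every $Q_\ep$ is a monomial, and $Q$ is a monomial by Lemma \ref{lem_degree}(2).\qed

\medskip
For example, let $\Gamma\subset\Z^3$ be given by the conditions
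$$
n_1+n_2+n_3\in3\Z,\qquad -n_1+n_2+n_3\in5\Z,\qquad n_1-n_2+n_3\in7\Z.
$$
This lattice is divisible, since $p(\ep)\ge2$ for all $\ep\ne\pm(1,1,-1)$. Its index $105$ is odd and cube-free, so Theorem \ref{th_more} applies. We make no claim about the lattice $(3\Z)^3$, which is singled out in \cite{FK}.

\end{document}
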